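\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem.}[subsection]
\newtheorem{cor}[thm]{Corollary.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}}
\numberwithin{equation}{subsection}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\par\vspace{1ex}}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
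\newcommand{\pr}{{\rm pr}}
\newcommand{\geo}{{\rm geo}}

\title{On quadratic twists of local systems and\\
Galois realizations of special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dettweiler's theorem that $\SL_{2n+1}(\FF_q)$ and
its $\ell$-adic counterpart are regular Galois groups over $\QQ(t)$ for
$q\equiv5\bmod 8$ and $n>6+2\varphi((q-1)/4)$. We use the cohomology of the
quadratic twists of one sheaf of rank two. A few braids produce all
elementary matrices, and one self-dual fibre controls the determinant. The
argument improves the bound, and it applies to every odd $q>3$ once
$n\geq 2\varphi(q-1)+2$.
\end{abstract}

\tableofcontents

\section*{Introduction}

A lisse $\ell$-adic sheaf on a punctured affine line over $\QQ$ can be
twisted by the square root of a polynomial $h$, and the twisted sheaf has a
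{\it parabolic cohomology group}
$$H^1_p={\rm Im}\,(H^1_c\to H^1).$$
When $h$ varies among the general monic polynomials of a given degree, these
groups form a lisse sheaf on an open subset of an affine space. The monodromy
of such families was studied by Katz \cite{KatzTw} and Hall \cite{Hall}, and
Zywina \cite{Zywina} used them to realize orthogonal groups as Galois groups.
Here we use them to reprove the following result.

A profinite group $G$ {\it occurs regularly over $\QQ(t)$} if there is a
continuous homomorphism from the absolute Galois group $G_{\QQ(t)}$ to $G$
which is surjective already on $G_{\bar\QQ(t)}$. This property passes to
quotients. For a power $q$ of a prime $\ell$, let $O_q$ be the valuation ring
of the unramified extension of $\QQ_\ell$ with residue field $\FF_q$. We
write $\varphi$ for Euler's function.

\medskip
\noindent{\bf Theorem A} (Dettweiler \cite{D}, Thm.~II and Thm.~3.2.1).
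{\it If $q\equiv5\bmod8$ and $n>6+2\varphi((q-1)/4)$, then $\SL_{2n+1}(O_q)$
and $\SL_{2n+1}(\FF_q)$ occur regularly over $\QQ(t)$.}
\medskip

The proof in \cite{D} applies two middle convolutions to a dihedral sheaf. It
needs an irreducibility criterion and the local monodromy of these
convolutions. The determinant is found from Deligne's theory of weights,
independence of $\ell$, and Henniart's theorem on compatible systems. The
image is found from Wagner's classification of primitive groups containing a
homology, followed by a Frattini argument.

Dettweiler and Reiter \cite{DR} later treated $\SL_N(O_q)$ for all odd $q>3$
and all $N>8\varphi(q-1)+11$, a range which does not contain that of
Theorem~A. They again use two convolutions, now with a theorem on Frobenius
determinants of convolutions and the classification of primitive reflection
groups. Nesterov \cite{Nesterov} has realized certain groups
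${\rm PSL}_N(\FF_q)$ with $N$ even over $\QQ$ by means of cyclic covers.

The proof below uses no convolution, no weights or Frobenius elements, and no
classification of linear groups. What it quotes are the classical facts
listed in Section~\ref{facts}. It has three steps:
\begin{itemize}
\item In Section~\ref{top} we compute the action of some braids on parabolic
cohomology. Their commutators give the full special linear group, directly
over the $\ell$-adic coefficient ring (Prop.~\ref{big}).
\item In Section~\ref{etale} we apply this to the quadratic twists of the
Legendre sheaf tensored with a character of order $m$. For an odd polynomial
$h$, the symmetry $x\mapsto-x$ makes the cohomology self-dual
(Lemma~\ref{selfdual}).
\item In Section~\ref{galois} we pass to an abelian cover of the parameter
space which is again open in an affine space. There the determinant has order
at most two, and a twist removes it.
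\end{itemize}
The outcome is the following statement (Thm.~\ref{main}). It contains
Theorem~A, and it also contains the odd-dimensional part of the theorem of
\cite{DR}; see Cor.~\ref{cor}. We do not treat even dimensions.

\medskip
\noindent{\bf Theorem B.} {\it Let $\ell$ be an odd prime. Let $m\geq 3$ be
prime to $\ell$ and such that $-1$ is not a power of $\ell$ modulo $m$. Then
$\SL_{2n+1}(\ZZ_\ell[\zeta_m])$ occurs regularly over $\QQ(t)$ for all
$n\geq2\varphi(m)+2$.}
\medskip

Several ideas are borrowed. Describing the variation of parabolic cohomology
by cocycles follows Dettweiler and Wewers \cite{DW}. Proving that a monodromy
group is large by finding two opposite unipotent radicals in it is the method
of Looijenga \cite{Looijenga}, Venkataramana \cite{Ven}, and Grunewald,
Larsen, Lubotzky and Malestein \cite{GLLM}. The character of order $m$ is the
classical one of \cite{MM}, Chap.~I.5.1, and our abelian cover comes from an
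isogeny of tori as in \cite{Serre}, Chap.~4. The use of this character to
enlarge the coefficient field, and the final twist by the determinant, are
taken from \cite{D} and \cite{DR}. The symmetry $x\mapsto -x$ occurs in
\cite{DR}, where it controls a local Frobenius eigenvalue. Reading off the
constant part of a determinant from one member of a family occurs in
\cite{Nesterov}.

\section{Quadratic twists of local systems}\label{top}

Throughout the paper, $\ell$ and $m$ are as in Theorem~B, $\zeta=\zeta_m\in
\bar\QQ_\ell$ is a primitive $m$-th root of unity, and $O=\ZZ_\ell[\zeta]$.
Groups act from the left.

\subsection{Coordinates on the parabolic cohomology.}\label{setup}

Let $M=O^2$ and let $A_1,\ldots,A_r\in\GL(M)$ satisfy $A_1\cdots A_r=1$ and
the following conditions:
\begin{itemize}
\item[(a)] each $W_j:=(A_j-1)M$ is a direct summand of $M$;
\item[(b)] the $A_j$ generate $\End(M)$ as an $O$-algebra;
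\item[(c)] one of the $A_j$ is the scalar $\zeta$.
\end{itemize}
Put $W=W_1\oplus\cdots\oplus W_r$. Consider a sphere with $r+4$ punctures and
standard generators of its fundamental group,
$$\pi=\langle\alpha_1,\ldots,\alpha_4,\gamma_1,\ldots,\gamma_r\mid
\alpha_1\alpha_2\alpha_3\,\gamma_1\cdots\gamma_r\,\alpha_4=1\rangle .$$
Let $\alpha_i$ act on $M$ by $-1$ and $\gamma_j$ by $A_j$. Let
$V\subseteq H^1(\pi,M)$ be the parabolic cohomology of this local system. It
consists of the classes which vanish near every puncture. These are the
classes of the cocycles $\delta$ with $\delta(\gamma_j)\in W_j$ for all $j$;
there is no condition at the $\alpha_i$ because $2\in O^\times$.

The element $\alpha_1\alpha_2\alpha_3$ acts by $-1$. Hence each class contains
exactly one cocycle which is {\it normalized}, meaning that
$$\delta(\alpha_1\alpha_2\alpha_3)=
\delta(\alpha_1)-\delta(\alpha_2)+\delta(\alpha_3)=0.$$
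As $\pi$ is free on the generators other than $\alpha_4$, evaluation of
normalized cocycles is an isomorphism
\begin{equation}\label{coord}
V\simeq M\oplus W\oplus M,\qquad
\delta\longmapsto(u,w,v)=\bigl(\delta(\alpha_3),\,(\delta(\gamma_j))_j,\,
\delta(\alpha_1)\bigr).
\end{equation}
In these coordinates $\delta(\alpha_2)=u+v$. Block matrices will refer to
\eqref{coord}.

\subsection{The action of some braids.}\label{braids}

We use isotopies of the sphere which fix the base point and all punctures
except those of $\alpha_1,\alpha_2,\alpha_3$. We list the induced
automorphisms of $\pi$; generators which are not mentioned are fixed.

For $i=1,2$, a half twist exchanging two neighbouring punctures induces
$$s_i:\quad\alpha_i\mapsto\alpha_i\alpha_{i+1}\alpha_i^{-1},\qquad
\alpha_{i+1}\mapsto\alpha_i .$$
For $1\leq k\leq r$, put $\beta=\alpha_2\alpha_3$,
$\eta=\gamma_1\cdots\gamma_k$ and $\beta'=\eta^{-1}\beta\eta$. Draw a circle
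around the punctures of $\gamma_1,\ldots,\gamma_k$, and a larger circle which
also encloses those of $\alpha_2,\alpha_3$. Give the annulus between them one
full turn. This moves only the punctures of $\alpha_2,\alpha_3$, and the
result is a pair of opposite Dehn twists along the two circles. The outer one
sends each generator $y$ which it encloses to
$(\beta\eta)^{-1}y(\beta\eta)$, and the inner one sends each generator $y$
which it encloses to $\eta y\eta^{-1}$. Their composite is
$$p_k:\quad\alpha_i\mapsto(\beta\eta)^{-1}\alpha_i(\beta\eta)\quad(i=2,3),
\qquad\gamma_j\mapsto\beta'^{-1}\gamma_j\beta'\quad(j\leq k).$$
The $\alpha_i$ act on $M$ by $-1$ and $\beta'$ acts trivially, so $s_i$ and
$p_k$ preserve the action of $\pi$ on $M$. Thus $\delta\mapsto\delta\circ s_i$
and $\delta\mapsto\delta\circ p_k$ define elements $S_i,P_k\in\GL(V)$.

Put $B_k=A_1\cdots A_k$, so that $B_0=B_r=1$. Define $\lambda_k:W\to M$ and
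$\mu_k,\nu_k:M\to W$ by
$$\lambda_k(w)=\sum_{j\leq k}B_{j-1}w_j,\qquad
\mu_k(v)=\bigl((A_1-1)v,\ldots,(A_k-1)v,0,\ldots,0\bigr),$$
$$\nu_k=\mu_kB_k^{-1}+\tfrac12\,\mu_r(1-B_k^{-1}).$$

\begin{lem}\label{matrices}
We have $S_1(u,w,v)=(u,w,v-u)$, $S_2(u,w,v)=(u+v,w,v)$, and
$$P_k=\begin{pmatrix}B_k^{-1}&0&0\\0&1&0\\0&0&B_k^{-1}\end{pmatrix}
\begin{pmatrix}1&-2\lambda_k&*\\0&1&\nu_k\\0&0&1\end{pmatrix}.$$
\end{lem}

\proof Let $\delta$ be normalized, with coordinates $(u,w,v)$. The $s_i$ fix
$\alpha_1\alpha_2\alpha_3$, so $\delta\circ s_i$ is normalized. The first two
formulas follow from $\delta(\alpha_2)=u+v$ and
$\delta(\alpha_1\alpha_2\alpha_1^{-1})=2v-(u+v)$.

Let $\delta'=\delta\circ p_k$. We have $\delta(\beta)=v$ and
$\delta(\eta)=\lambda_k(w)$. The cocycle identity
$$\delta(g^{-1}yg)=g^{-1}\bigl(\delta(y)+(y-1)\delta(g)\bigr)$$
gives $\delta(\beta')=B_k^{-1}v$, and then
$$\bigl(\delta'(\alpha_3),\,(\delta'(\gamma_j))_j,\,\delta'(\alpha_1)\bigr)=
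\bigl(B_k^{-1}(u-2v-2\lambda_k(w)),\;w+\mu_k(B_k^{-1}v),\;v\bigr).$$
Moreover $\delta'(\alpha_1\alpha_2\alpha_3)=\delta(\alpha_1\beta')=2c$, where
$c=\frac12(1-B_k^{-1})v$. So $\delta'$ is normalized by adding the coboundary
$y\mapsto(y-1)c$. This adds $(-2c,\mu_r(c),-2c)$ to the displayed triple and
yields the formula for $P_k$. \Endproof

\subsection{Generation of the special linear group.}

\begin{prop}\label{big}
Let $\Gamma\leq\GL(V)$ contain each of $S_1,S_2,P_1,\ldots,P_r$ up to sign.
Then the $\ell$-adic closure $C$ of the commutator subgroup of $\Gamma$ is
$\SL(V)$.
\end{prop}

\proof Adjoining $-1$ to $\Gamma$ does not change $C$, so we may ignore the
signs. The group $\Gamma$ normalizes $C$ and contains
$$\Omega=S_1S_2S_1:(u,w,v)\mapsto(v,w,-u),\qquad
I=\Omega^2={\rm diag}(-1,1,-1).$$
Let $U$ be the group of all block upper unitriangular matrices, and let
$\Lambda$ be the image of $C\cap U$ under the homomorphism
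$$U\longrightarrow\Hom(W,M)\oplus\Hom(M,W),\qquad
\begin{pmatrix}1&\lambda&*\\0&1&\mu\\0&0&1\end{pmatrix}\longmapsto
(\lambda,\mu).$$
It is a closed subgroup, hence a $\ZZ_\ell$-module. We claim that $\Lambda$ is
the whole direct sum.

By Lemma~\ref{matrices}, the commutator $P_k^{-1}IP_kI$ lies in $C\cap U$ and
has image $(4\lambda_k,-2\nu_k)$. Conjugation by the $P_k^{\pm1}$ shows that
$\Lambda$ is stable under
$$(\lambda,\mu)\longmapsto(A\lambda,\mu A^{-1})\qquad\mbox{for }
A\in\langle B_1,\ldots,B_r\rangle=\langle A_1,\ldots,A_r\rangle.$$
By (c) we may take $A=\zeta$. Since $-1$ is not a power of $\ell$ modulo $m$,
the minimal polynomials of $\zeta$ and $\zeta^{-1}$ over $\QQ_\ell$ are
distinct factors of $x^m-1$, hence coprime modulo $\ell$. By the Chinese
remainder theorem, $(\zeta,\zeta^{-1})$ generates $O\times O$ as a
$\ZZ_\ell$-algebra. Therefore $\Lambda=\Lambda_1\oplus\Lambda_2$ with
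$O$-submodules $\Lambda_1\subseteq\Hom(W,M)$ and
$\Lambda_2\subseteq\Hom(M,W)$. By (b), $\Lambda_1$ is a left and $\Lambda_2$
is a right $\End(M)$-module.

The module $\Lambda_1$ contains all $\lambda_k$. So it contains the
projections $B_{k-1}^{-1}(\lambda_k-\lambda_{k-1}):W\to W_k\subseteq M$. By
(a), every linear map $W_k\to M$ extends to $M$. Hence $\Lambda_1=\Hom(W,M)$.

The module $\Lambda_2$ contains all $\nu_k$. As $\nu_r=\mu_r$, it contains all
$\mu_k$, and so the surjections $\mu_k-\mu_{k-1}:M\to W_k$. Since $M$ is free,
every linear map $M\to W_k$ factors through this surjection. Hence
$\Lambda_2=\Hom(M,W)$, which proves the claim.

The commutator of two elements of $U$ with images $(\lambda,0)$ and $(0,\mu)$
has image zero and upper right block $\lambda\mu$. These products span
$\End(M)$, because $W$ is free and nonzero. Thus $C$ contains $U$. It then
also contains $\Omega U\Omega^{-1}$, the group of block lower unitriangular
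matrices.

Choose bases of the three blocks. We have shown that $C$ contains the
elementary matrices $e_{ij}(a)$, $a\in O$, whenever $i$ and $j$ lie in
different blocks. If $i\neq j$ lie in the same block, then
$e_{ij}(a)=[e_{ik}(a),e_{kj}(1)]$ for any $k$ in another block. The elementary
matrices generate $\SL(V)$, since $O$ is a local ring. \Endproof

\section{Quadratic twists of \'etale sheaves}\label{etale}

\subsection{Some standard facts.}\label{facts}

For a geometrically connected variety $Y$ over $\QQ$, we write $\pi_1(Y)$ for
the \'etale fundamental group and $\pi_1^\geo(Y)$ for its geometric part, the
profinite completion of $\pi_1(Y(\CC))$. A rational point of $Y$ gives a
splitting $\pi_1(Y)=\pi_1^\geo(Y)\rtimes G_\QQ$. Let
$\chi:G_\QQ\to\widehat\ZZ^\times$ be the cyclotomic character; it is
surjective.

\begin{itemize}
\item[(F1)] {\it Kummer theory.} Let $Y\subseteq\AA^d_\QQ$ be the complement
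of a hypersurface. Then $H_1(Y(\CC),\ZZ)$ is free on the meridians $\tau_D$ of
the geometric components $D$ of the hypersurface, and the coordinates of a
loop are the winding numbers of their equations (\cite{Dimca}, Chap.~4, \S1).
So the maximal abelian cover of $Y_{\bar\QQ}$ is obtained by extracting roots
of these equations, and $g\in G_\QQ$ acts on $\pi_1^\geo(Y)^{\rm ab}$ by
$\tau_D\mapsto\tau_{gD}^{\chi(g)}$.

\item[(F2)] {\it Zariski's theorem.} For $Y$ as in (F1), the map
$\pi_1((L\cap Y)(\CC))\to\pi_1(Y(\CC))$ is surjective for all lines $L$ in a
dense Zariski open set of lines in $\AA^d$ (\cite{Voisin}, Thm.~3.22). In
particular, this holds for some line defined over $\QQ$.

\item[(F3)] {\it Base change and comparison.} Let $Y$ be smooth over $\QQ$,
let $\pr:X\to Y$ be the complement in $\PP^1_Y$ of a divisor which is finite
\'etale over $Y$, and let $\cF$ be a lisse $O$-sheaf on $X$. Then
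$R^1\pr_!\cF$ and $R^1\pr_*\cF$ are lisse, and they commute with base change
and with passage to the complex topology (\cite{KatzSE}, 4.7.1; \cite{SGA4},
Exp.~XVI and XVII). Hence the image of the first in the second is a lisse
sheaf whose stalks are the groups $H^1_p$ of the fibres.

\item[(F4)] {\it Poincar\'e duality.} For a lisse sheaf $\cF$ of free
$O$-modules on a smooth curve $X$ over $\QQ$, the $G_\QQ$-modules
$H^1_p(X_{\bar\QQ},\cF)$ and $H^1_p(X_{\bar\QQ},\cF^\vee(1))$ are dual to each
other after inverting $\ell$ (\cite{SGA4}, Exp.~XVIII).

\item[(F5)] {\it The Legendre family.} The elliptic curves
$y^2=(z^2-1)(z-x)$, $x\neq\pm1$, form the Legendre family over $\CC$, with
parameter $(x+1)/2$. In a suitable basis of $H_1$, the monodromy around $-1$
and $1$ is $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$ (\cite{CMP},
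\S1.1). Since $\ell$ is odd, these matrices generate the full matrix algebra
over $\ZZ_\ell$, and the local monodromies at $-1,1,\infty$ are conjugate in
$\GL_2(\ZZ_\ell)$ to $J,J,-J$, where
$J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\end{itemize}

\subsection{A sheaf of rank one.}

Let $\omega=e^{2\pi i/m}$, and let $\Xi$ be the set of the $\varphi(m)$
distinct, nonzero, purely imaginary numbers
$$\xi_a=\frac{\omega^a+1}{\omega^a-1},\qquad a\in(\ZZ/m\ZZ)^\times.$$
We have $g\xi_a=\xi_{\chi(g)a}$ for $g\in G_\QQ$, and $\xi_{-a}=-\xi_a$. Let
$\iota$ be the involution $x\mapsto-x$.

\begin{lem}\label{rankone}
There is a lisse $O$-sheaf $\cL$ of rank one on $\AA^1_\QQ\setminus\Xi$ with
local monodromy $\zeta^{1/a}$ at $\xi_a$ and $1$ at $\infty$, such that
$\iota^*\cL\simeq\cL^\vee$. Here $1/a$ is the inverse of $a$ modulo $m$.
\end{lem}

\proof Let $\tau_a$ be the meridian at $\xi_a$, and define a character $\psi$
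of $\pi_1^\geo$ by $\psi(\tau_a)=\zeta^{1/a}$. It is invariant under $G_\QQ$
by (F1). Using the splitting given by the point $x=0$, extend $\psi$ to
$\pi_1$ by making it trivial on $G_\QQ$. The involution $\iota$ fixes this
point and exchanges $\tau_a$ with $\tau_{-a}$, so $\iota^*\psi=\psi^{-1}$.
Finally $\prod_a\psi(\tau_a)=1$, as one sees by pairing $a$ with $-a$.
\Endproof

\subsection{The family of twists and its monodromy.}\label{family}

Fix $n\geq2\varphi(m)+2$ and write
$$n-\varphi(m)+1=d+\epsilon,\qquad d\mbox{ odd},\quad\epsilon\in\{0,1\}.$$
Since $\varphi(m)$ is even, $d\geq\varphi(m)+3\geq5$. Put
$\Sigma=\Xi\cup\{1,-1\}$ and $Q(x)=\prod_{\xi\in\Sigma}(x-\xi)\in\QQ[x]$, so
that $\deg Q<d$.

Let $H\subseteq\AA^d_\QQ$ be the variety of monic polynomials $h$ of degree
$d$ for which $Qh$ is separable. Let
$X=\{(x,h)\in\AA^1\times H\mid Q(x)h(x)\neq0\}$, with fibres $X_h$. Let $\cT$
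be the $\ell$-adic Tate module of the elliptic curve
\begin{equation}\label{curve}
y^2=(x^2-1)^\epsilon\,h(x)\,(z^2-1)(z-x)
\end{equation}
over $X$, and put $\cF=\cT\otimes_{\ZZ_\ell}\cL$, where $\cL$ is pulled back
from the $x$-line. As base point of $H$ we take the odd polynomial
$$h_0(x)=x\prod_{j=2}^{(d+1)/2}(x^2-j^2).$$
By (F3), the parabolic cohomology of $\cF$ along the fibres is a continuous
representation
$$\rho:\pi_1(H)\longrightarrow\GL(V),\qquad V=H^1_p(X_{h_0}(\CC),\cF).$$

\begin{prop}\label{monodromy}
The $O$-module $V$ is free of rank $2n+1$. The image under $\rho$ of the
commutator subgroup of $\pi_1(H(\CC))$ is dense in $\SL(V)$.
\end{prop}

\proof The restriction of $\cF$ to $X_{h_0}(\CC)$ is the Legendre system
tensored with a system of rank one. By (F5), its monodromy generates the full
matrix algebra over $O$. As $d$ is odd, its local monodromies $A$ are as
follows, up to conjugation:
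$$\begin{array}{c|cccc}
\mbox{puncture}&\mbox{root of }h_0&\xi_a&\pm1&\infty\\ \hline
A&-1&\zeta^{1/a}&(-1)^\epsilon J&J\\
\mbox{rank of }A-1&2&2&1+\epsilon&1
\end{array}$$
In each case the image of $A-1$ is a direct summand, because $2$ and
$\zeta^{1/a}-1$ are units. Let $\alpha_1,\ldots,\alpha_4$ belong to four roots
of $h_0$, and let the $\gamma_j$ belong to all other punctures, including
$\infty$. We are then in the situation of Section~\ref{setup}. By
\eqref{coord}, $V$ is free of rank
$$4+2(d-4)+2\varphi(m)+2(1+\epsilon)+1=2n+1.$$

Each isotopy of Section~\ref{braids} fixes $\Sigma\cup\{\infty\}$ and the base
point $x_0$. The moving roots therefore define a loop $(h_t)$ in $H(\CC)$,
over which the isotopy trivializes the family $X$. This loop, suitably
oriented, acts on $V$ by $S_i$ or $P_k$, composed with the action of the loop
$(x_0,h_t)$ on the stalk $M$ of $\cF$. The latter action is $\pm1$, since
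$\cF$ is the twist by $\sqrt{h(x)}$ of a sheaf pulled back from the $x$-line.
So Prop.~\ref{big} applies to $\Gamma=\rho(\pi_1(H(\CC)))$. \Endproof

\subsection{The determinant.}

Put $\theta=(\det\rho)^2$.

\begin{lem}\label{selfdual}
The character $\theta$ is trivial on the copy of $G_\QQ$ in $\pi_1(H)$ given
by the point $h_0$.
\end{lem}

\proof Since $h_0$ is odd, equation \eqref{curve} with $h=h_0$ is invariant
under $(x,z,y)\mapsto(-x,-z,y)$. Thus $\iota^*\cT\simeq\cT$ on the
$\QQ$-curve $X_{h_0}$. The Weil pairing gives $\cT\simeq\cT^\vee(1)$, so
$\iota^*\cF\simeq\cF^\vee(1)$ by Lemma~\ref{rankone}. Hence $\iota$ identifies
the parabolic cohomology groups of $\cF$ and $\cF^\vee(1)$ as $G_\QQ$-modules.
By (F4), $V[1/\ell]$ is isomorphic to its dual, so its determinant is its own
inverse. \Endproof

\begin{lem}\label{winding}
The character $\theta$ is trivial on every loop in $H(\CC)$ along which the
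winding numbers of all $h(\xi)$, $\xi\in\Sigma$, are divisible by $m$.
\end{lem}

\proof The complement of $H$ consists of the hyperplanes $h(\xi)=0$ and of the
discriminant hypersurface. The latter is irreducible, being the set of
polynomials of the form $(x-a)^2g(x)$. A half twist of two roots is a meridian
of it, and $\det(\pm S_1)^2=1$ by Lemma~\ref{matrices}. By (F1), it remains to
show that $\theta(\tau)^m=1$ for the meridian $\tau$ of a hyperplane
$h(\xi)=0$.

Let $c\in\widehat\ZZ^\times$ have component $1+m$ at the primes dividing $m$,
and $-1$ at all other primes. An element of $G_\QQ$ with cyclotomic character
$c$ fixes $\xi$. Since $\det\rho$ is a character of the whole group
$\pi_1(H)$, (F1) gives $\det\rho(\tau)^{c}=\det\rho(\tau)$. As $c-1$ divides
$2m$ in $\widehat\ZZ$, we get $\det\rho(\tau)^{2m}=1$. \Endproof

\section{Application to the inverse Galois problem}\label{galois}

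\subsection{A rational Kummer cover.}\label{cover}

Consider the $\QQ$-variety of pairs of polynomials
$$H'=\{(h,f)\mid h\in H,\ \deg f<\deg Q,\ h\equiv h_0f^m\bmod Q\},$$
with the rational base point $(h_0,1)$. The congruence says that $h=Qg+R$,
where $R$ is the remainder of $h_0f^m$ modulo $Q$ and $g$ is monic of degree
$d-\deg Q$. So the coefficients of $f$ and $g$ identify $H'$ with the
complement of a hypersurface in $\AA^d_\QQ$.

Over $\CC$, the polynomial $f$ is given by its values on $\Sigma$, and the
congruence reads
$$f(\xi)^m=h(\xi)/h_0(\xi)\qquad(\xi\in\Sigma).$$
Hence $H'\to H$ is a finite \'etale cover, and $\pi_1(H'(\CC))$ consists
exactly of the loops described in Lemma~\ref{winding}. In particular, it
contains the commutator subgroup of $\pi_1(H(\CC))$.

\subsection{Regular realizations of special linear groups.}

\begin{thm}\label{main}
Let $\ell$ be an odd prime. Let $m\geq3$ be prime to $\ell$ and such that $-1$
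is not a power of $\ell$ modulo $m$, and let $O=\ZZ_\ell[\zeta_m]$. Then
$\SL_{2n+1}(O)$ occurs regularly over $\QQ(t)$ for all $n\geq2\varphi(m)+2$.
\end{thm}

We first deduce Theorem~A.

\begin{cor}\label{cor}
The groups $\SL_{2n+1}(O_q)$, $\SL_{2n+1}(\FF_q)$ and
${\rm PSL}_{2n+1}(\FF_q)$ occur regularly over $\QQ(t)$ in each of the
following cases:
\begin{itemize}
\item[(i)] $q>3$ is odd and $n\geq2\varphi(q-1)+2$;
\item[(ii)] $q>5$, $q\equiv5\bmod8$ and $n\geq2\varphi((q-1)/4)+2$.
\end{itemize}
In particular, Theorem~A holds.
\end{cor}

\proof The finite groups are quotients of $\SL_{2n+1}(O_q)$. Write
$q=\ell^e$. If $\ell$ has order $e$ modulo $m$, then $\ZZ_\ell[\zeta_m]=O_q$.

In case (i) take $m=q-1$. Then $\ell$ has order $e$ modulo $m$, and
$0<\ell^i+1<m$ for $0\leq i<e$. So $-1$ is not a power of $\ell$ modulo $m$.

In case (ii) take $m=(q-1)/4$, an odd number $\geq3$. Here
$\ell\equiv5\bmod8$ and $e$ is odd. As $\ell\equiv1\bmod4$, the order of
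$\ell$ modulo $m$ equals its order modulo $4m=q-1$, which is $e$. This order
is odd, so again $-1$ is not a power of $\ell$ modulo $m$.

Theorem~A follows from (ii) if $q>5$. If $q=5$, it concerns $n\geq9$, while
(i) covers $n\geq6$. (In \cite{D}, Thm.~3.2.1, the coefficient ring is given
as the valuation ring of a completion of
$\QQ(\zeta_m+\zeta_m^{-1},\zeta_4)$ above $\ell$, with $m=(q-1)/4$. This ring
is $O_q$, because $\zeta_4\in\QQ_\ell$ and $\QQ_\ell(\zeta_m)$ has odd degree
$e$ over $\QQ_\ell$.) \Endproof

\noindent{\bf Proof of the theorem:} Restrict the representation $\rho$ of
Section~\ref{family} to $\pi_1(H')=\pi_1^\geo(H')\rtimes G_\QQ$, where the
splitting is given by $(h_0,1)$. The character $(\det\rho)^2$ is trivial on
the first factor by Lemma~\ref{winding}, and on the second by
Lemma~\ref{selfdual}. Since $V$ has rank $2n+1$, the twist
$\kappa=\rho\otimes\det\rho$ has determinant $(\det\rho)^{2n+2}=1$. Thus we
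have a continuous homomorphism
$$\kappa:\pi_1(H')\longrightarrow\SL(V)\simeq\SL_{2n+1}(O).$$
The commutator subgroup of $\pi_1(H(\CC))$ lies in $\pi_1(H'(\CC))$, and
$\kappa$ agrees with $\rho$ on it. By Prop.~\ref{monodromy}, $\kappa$ maps the
compact group $\pi_1^\geo(H')$ onto $\SL(V)$.

By Section~\ref{cover} and (F2), there is a line $L$ over $\QQ$ for which
$\pi_1^\geo(L\cap H')\to\pi_1^\geo(H')$ is surjective. Let $t$ be a coordinate
on $L$. Then the composite
$$G_{\QQ(t)}\longrightarrow\pi_1(L\cap H')\longrightarrow\pi_1(H')
\stackrel{\kappa}{\longrightarrow}\SL_{2n+1}(O)$$
is surjective already on $G_{\bar\QQ(t)}$. \Endproof

\end{document}
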